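\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathcal P}
\newcommand{\tp}{\widetilde p}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\kl}{kl}
\numberwithin{equation}{section}

\title{Trees in random graphs with prescribed degrees:\\ a short proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
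Mehrdad proved, under conditions on a degree sequence $D$, that a uniformly random graph whose degrees are close to $D$ contains small trees with nearly the same probabilities as the maximum entropy random graph with expected degrees $D$. We give a short proof of this theorem, with a better error bound, for every graphic sequence with positive entries. We couple the two graphs so that few edges of the first are missing from the second, and then count trees one leaf at a time. The coupling rests on a lower bound for the number of graphs with given degrees, which we obtain from a linear program with random costs. The argument also proves the two conjectures of Mehrdad's paper on exactly prescribed degrees.
\end{abstract}

\tableofcontents

\section{Introduction}

Call $D=(d_1,\dots,d_n)$ \emph{graphic} if the set $\GG^D$ of simple graphs on $[n]$ with degree sequence $D$ is non-empty, and write $M=\sum_id_i$. A uniformly random member of $\GG^D$ has dependent edges. A natural model for it is the graph $\widetilde\cG(D)$ with independent edges that has the largest entropy among those with expected degrees $D$. We study how accurately this model predicts the occurrence of trees.

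\emph{Dense and very sparse graphs.} Barvinok and Hartigan \cite{BH13} enumerated $\GG^D$ asymptotically when the edge probabilities of $\widetilde\cG(D)$ stay away from $0$ and $1$. Chatterjee, Diaconis and Sly \cite{CDS11} identified the graph limit in the dense case. At the other extreme, McKay's formula \cite{McK85} covers $d_{\max}=o(M^{1/4})$.

\emph{Bipartite graphs.} Barvinok \cite{Bar10} showed that the maximum entropy determines the logarithm of the number of bipartite graphs with given degrees up to $O(n\log n)$.

\emph{Intermediate densities.} Mehrdad \cite{Meh14} introduced a degree-weighted distance between the tree probabilities of two random graphs. His main theorem \cite[Theorem~2.8]{Meh14} bounds the distance between $\widetilde\cG(D)$ and a uniform graph with degrees in the intervals $d_i\pm d_i^a$. It is restated below as Corollary~\ref{cor:meh}. For exact degrees he conjectured a similar bound, together with the analogue for graphs of Barvinok's estimate. He recently proved that analogue up to an extra factor $\log(2+M/n)$ in the error, using Gurvits' theorem on stable polynomials and colourings of Eulerian digraphs \cite{Meh26a}. Convergence in the cut metric is treated in \cite{Meh26a,Meh26b}.

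\emph{Method.} The proof in \cite{Meh14} bounds the Lagrange multipliers of the entropy problem, estimates the probability of almost correct degrees by treating three classes of vertices separately, and proves a weighted Janson inequality, which it applies through an analysis of overlapping trees. We need none of these steps. Our argument runs as follows.
\begin{enumerate}
\item For every graphic $D'$, the uniform law on $\GG^{D'}$ has relative entropy at most $6n\log n$ with respect to $\widetilde\cG(D')$.
\item The edge probabilities of $\widetilde\cG(D')$ and $\widetilde\cG(D)$ are close in $\ell^1$ when $D'$ is close to $D$.
\item Hence a uniform graph in $\GG^{D'}$ can be coupled with $\widetilde\cG(D)$ so that few of its edges are missing from $\widetilde\cG(D)$. Each missing edge destroys trees of bounded total weight.
\end{enumerate}
Apart from elementary inequalities, we use only the chain rule for relative entropy and the existence of an optimal basis in a linear program.

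\emph{Sources of the ideas.} Comparing the two models through the probability of the degree constraint goes back to \cite{Bar10,CDS11}. Summing tree weights leaf by leaf is from \cite{Meh14}, and the coupling in step~3 is Marton's \cite{Mar96}. Counting by optimizing a random linear function, with logistic coefficients in particular, is due to Barvinok and Samorodnitsky \cite{BS07}; see also \cite{Bar13}. The half-integrality used in step~1 is classical \cite{Bal65}, and the repair of odd cycles is that of Fulkerson, Hoffman and McAndrew \cite{FHM65}. Step~2 resembles the layering argument of Even and Tarjan \cite{ET75}. Other stability estimates for maximum entropy distributions appear in \cite{SV19,LM24}. To our knowledge, the count of optimal bases in step~1 and the inequality in step~2 are new.

\emph{Plan.} Section~\ref{sec:main} states the results. Sections~\ref{subsec:pf-entropy}--\ref{subsec:pf-main} contain the whole proof of the main theorem. Section~\ref{subsec:pf-other} derives the dense, very sparse and bipartite theorems of \cite{Meh14}.

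\section{Main results}\label{sec:main}

We assume $n\ge3$. The symbol $c_k$ denotes a constant depending only on $k$, which may change between occurrences. We write $z_+=\max\{z,0\}$ and compare vectors coordinatewise.

\subsection{The maximum entropy model}

Index the coordinates of $[0,1]^N$, $N=\binom n2$, by the unordered pairs $e=ij$ of vertices, and regard graphs as $0$-$1$ vectors. For $x\in[0,1]^N$ put
\[
(\deg x)_i=\sum_{j\ne i}x_{ij},\qquad H_1(x)=\sum_eH(x_e),\qquad H(t)=-t\log t-(1-t)\log(1-t).
\]
If $D$ is graphic, the polytope $\PP^D=\{x\in[0,1]^N:\deg x=D\}$ is non-empty, and the strictly concave function $H_1$ has a unique maximizer $\tp=\tp^D$ on it. The graph $\widetilde\cG(D)$ contains each pair $e$ independently with probability $\tp_e$. Some of these probabilities may be $0$ or $1$.

\subsection{Trees and their weights}

Suppose that all $d_i\ge1$, so that $n\le M<n^2$. For a tree $T$ and an injection $s:V(T)\to[n]$, the \emph{B-function} of \cite{Meh14} is
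\[
\psi(s,T)=\prod_{u\in V(T)}d_{s(u)}^{\,b_u-1},
\]
where $b_u$ is the degree of $u$ in $T$. For a random graph $Y$ let $p_Y(s,T)=\Pb(s(T)\subseteq Y)$, and write $\tp(s,T)$ for this probability when $Y=\widetilde\cG(D)$. For $k\ge2$ the distance to be estimated is
\[
L_Y(k,D)=\frac1M\sum_T\sum_s\frac{|p_Y(s,T)-\tp(s,T)|}{\psi(s,T)},
\]
where $T$ runs over the trees on $[k]$ and $s$ over the injections $[k]\to[n]$.

\subsection{Almost given degrees}

Fix $\frac12<a<1$ and let $a_1=a-\frac12$. Let $\GG^D_a$ consist of the graphs $G$ with $|(\deg G)_i-d_i|\le d_i^a$ for all $i$. Write $L_{\mathbf a}(a,k,D)$ for $L_Y(k,D)$ when $Y$ is uniform on $\GG^D_a$.

\begin{theorem}\label{thm:almost}
For every graphic $D$ with positive entries and every $k\ge2$,
\begin{equation}\label{eq:almost}
L_{\mathbf a}(a,k,D)\le c_k\Big(\frac nM\Big)^{(1-a)/2}\sqrt{\log n}.
\end{equation}
In particular, once $n$ is so large that $\log n\le n^{a_1}$,
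\begin{equation}\label{eq:best}
L_{\mathbf a}(a,k,D)\le c_k\,(n/M)^{1/4}\,n^{a_1}.
\end{equation}
\end{theorem}

In \cite{Meh14}, a sequence $1\le d_1\le\dots\le d_n$ is called \emph{strict graphic of type $(\varepsilon,\nu)$}, where $\varepsilon,\nu>0$, if it satisfies the Erd\H{o}s--Gallai inequalities strictly, $M$ is even, $M\ge n^{1+\varepsilon}$, and
\begin{equation}\label{eq:type}
\sqrt{n/M}\,(d_n-d_\ell+1)<n^{-\nu}.
\end{equation}
Here $\ell$ is the largest index with $\sum_{i=n-d_\ell}^nd_i<M/2$, and is required to exist.

\begin{corollary}[{\cite[Theorem~2.8]{Meh14}}]\label{cor:meh}
If $D$ is strict graphic of type $(\varepsilon,\nu)$, $\frac12<a<\frac12+\frac\nu4$ and $k\ge2$, then for large $n$
\[
L_{\mathbf a}(a,k,D)\le c_k\,n^{\,a-\frac{\nu+1}2}=o(1).
\]
\end{corollary}

\subsection{Exactly given degrees}

\begin{theorem}\label{thm:count}
Every graphic $D$, with zero entries allowed, satisfies
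\[
n^{-6n}\,\ee^{H_1(\tp)}\le|\GG^D|\le\ee^{H_1(\tp)}.
\]
\end{theorem}

\begin{theorem}\label{thm:exact}
Let $D$ and $D'$ be graphic, with all $d_i\ge1$ and $D'\le2D$. If $Y$ is uniform on $\GG^{D'}$, then for every $k\ge2$
\[
L_Y(k,D)\le c_k\sqrt{\frac{(n+\|D-D'\|_1)\log n}{M}}.
\]
\end{theorem}

When $D'=D$ we write $L_{\mathbf g}(k,D)$ for the left side, and the bound becomes $c_k\sqrt{n\log n/M}$. Thus these two theorems prove Conjectures~2.13 and~2.14 of \cite{Meh14}. Theorem~\ref{thm:almost} removes the hypotheses that Question~1 of that paper asks about.

\subsection{Open questions}

\begin{question}
Mehrdad \cite{Meh26a} conjectures that the loss in Theorem~\ref{thm:count} is only $\exp(O(n\log(2+M/n)))$. Our bound gives this when $M\ge n^{1+\varepsilon}$, with a constant depending on $\varepsilon$. Can a more careful count of bases reach sparser sequences?
\end{question}

\begin{question}
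Is the logarithm in Lemma~\ref{lem:stable} necessary?
\end{question}

\section{Proofs}\label{sec:proofs}

\subsection{The maximum entropy point and its stability}\label{subsec:pf-entropy}

For $\theta\in\R^n$ and a pair $e=ij$, put $\theta_e=\theta_i+\theta_j$ and
\[
p_e(\theta)=\frac{\ee^{\theta_e}}{1+\ee^{\theta_e}},\qquad \Lambda(\theta)=\theta\cdot D-\sum_e\log(1+\ee^{\theta_e}).
\]
Since $\sum_e\theta_ey_e=\theta\cdot\deg y$, we have
\begin{equation}\label{eq:lik}
\prod_e\frac{\ee^{\theta_ey_e}}{1+\ee^{\theta_e}}=\ee^{\Lambda(\theta)}\qquad(y\in\PP^D).
\end{equation}
When $y$ is a graph, this is its probability under independent edges with probabilities $p(\theta)$. The first lemma is the usual duality for exponential families, in a form that allows $\tp$ to lie on the boundary of the cube; compare \cite{RPF13} and \cite[Section~4]{Meh26a}.

\begin{lemma}\label{lem:dual}
Let $D$ be graphic. Then $\Lambda(\theta)\le-H_1(\tp)$ for all $\theta$, the vector $\tp$ is a limit of vectors $p(\theta)$, and $\Pb(\widetilde\cG(D)=G)=\ee^{-H_1(\tp)}$ for each $G\in\GG^D$.
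\end{lemma}

\begin{proof}
Summing the inequality $H(x_e)+\theta_ex_e\le\log(1+\ee^{\theta_e})$ gives
\begin{equation}\label{eq:gibbs}
\Lambda(\theta)+H_1(x)\le\theta\cdot(D-\deg x),\qquad\text{with equality at }x=p(\theta).
\end{equation}
Taking $x=\tp$ shows that $\Lambda\le-H_1(\tp)\le0$. For $t>0$ let $\theta^t$ maximize $\Lambda(\theta)-t\|\theta\|_2^2$. Comparison with $\theta=0$ gives $t\|\theta^t\|_2^2\le-\Lambda(0)$. Hence, by stationarity, $D-\deg p(\theta^t)=2t\theta^t\to0$ as $t\downarrow0$. The equality case of \eqref{eq:gibbs} now yields
\[
H_1(p(\theta^t))\ge-\Lambda(\theta^t)\ge H_1(\tp).
\]
Every limit point of $p(\theta^t)$ therefore lies in $\PP^D$ and maximizes $H_1$ there. So $p(\theta^t)\to\tp$ and $\Lambda(\theta^t)\to-H_1(\tp)$. The last assertion follows by passing to the limit in \eqref{eq:lik}.
\end{proof}

\begin{lemma}[stability]\label{lem:stable}
If $x$ and $y$ lie in the closure of $\{p(\theta):\theta\in\R^n\}$, then
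\[
\sum_e(x_e-y_e)_+\le4\sqrt{\|\deg x\|_1\,\|\deg x-\deg y\|_1\,\log n}.
\]
\end{lemma}

\begin{proof}
By continuity we may take $x=p(\theta)$ and $y=p(\varphi)$. Put $\Delta=\deg x$, $K=\|\Delta\|_1\|\Delta-\deg y\|_1$ and $u=\theta-\varphi$. Number the vertices so that $|u_1|\ge\dots\ge|u_n|$, and set
\[
w_i=\sum_{l>i}\Delta_l,\qquad f_i=w_i\sgn u_i .
\]
For $i<j$ the difference $x_{ij}-y_{ij}$ has the sign of $u_i+u_j$, so it either vanishes or has the sign of $u_i$. Consequently
\begin{equation}\label{eq:far}
\sum_{i<j}(w_i-w_j)|x_{ij}-y_{ij}|\le\sum_{i<j}(f_i+f_j)(x_{ij}-y_{ij})=f\cdot(\Delta-\deg y)\le K.
\end{equation}
Fix $h>0$. By \eqref{eq:far}, the pairs $i<j$ with $w_i-w_j>h$ contribute at most $K/h$ to $\sum_e(x_e-y_e)_+$.

For the other pairs we bound $x_{ij}$ itself. Let $\rho(i)\in[n]$ be the position of $i$ when the vertices are listed in decreasing order of $\theta_i$, ties being broken arbitrarily. Given $j\ne i$, at least $\max\{1,\rho(i)-1\}\ge\rho(i)/2$ vertices $l\ne j$ satisfy $x_{lj}\ge x_{ij}$. Thus $x_{ij}\le2\Delta_j/\rho(i)$. For fixed $i$, the vertices $j>i$ with $w_i-w_j\le h$ have $\sum_j\Delta_j\le h$, by the definition of $w$. These pairs therefore contribute at most $\sum_i2h/\rho(i)\le4h\log n$. It remains to minimize $K/h+4h\log n$ over $h>0$.
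\end{proof}

\subsection{Weighted tree sums}\label{subsec:pf-trees}

Here all $d_i\ge1$. Attaching a leaf to a vertex $u$ of a tree multiplies $\psi$ by $d_{s(u)}$. This includes the one-vertex tree, for which $\psi=1/d_{s(u)}$. Suppose that $x\in[0,1]^N$ satisfies $\deg x\le\lambda D$ with $\lambda\ge1$. Let $R_0\subseteq R$ be trees with at most $k$ vertices, and fix an injection $s_0$ on $V(R_0)$. Growing $R$ from $R_0$ and summing over the image of one leaf at a time, we get
\begin{equation}\label{eq:peel}
\sum_{s\text{ extends }s_0}\frac1{\psi(s,R)}\prod_{uv\in E(R)\setminus E(R_0)}x_{s(u)s(v)}\le\frac{\lambda^k}{\psi(s_0,R_0)}.
\end{equation}

\begin{lemma}\label{lem:trees}
Let $D,D'$ be as in Theorem~\ref{thm:exact}, and put $\delta=\|D-D'\|_1$. For any random graph $Y\in\GG^{D'}$ and any coupling of $Y$ with $X=\widetilde\cG(D)$,
\[
M\,L_Y(k,D)\le c_k\big(\E|Y\setminus X|+\delta+n\big),
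\]
where $Y\setminus X$ is the set of edges of $Y$ missing from $X$.
\end{lemma}

\begin{proof}
Fix a tree $T$ on $[k]$ and put $z_s=(p_Y(s,T)-\tp(s,T))/\psi(s,T)$. As $|z|=2z_+-z$, it suffices to bound $\sum_s(z_s)_+$ from above and $\sum_sz_s$ from below.

If $s(T)$ lies in $Y$ but not in $X$, then one of its $k-1$ edges lies in $Y\setminus X$. Apply \eqref{eq:peel} with $x=Y$, $\lambda=2$ and $R_0$ equal to that edge, for which $\psi=1$. Each pair can be oriented in two ways, so
\[
\sum_s(z_s)_+\le\sum_s\frac{\Pb(s(T)\subseteq Y,\ s(T)\not\subseteq X)}{\psi(s,T)}\le k2^{k+1}\,\E|Y\setminus X|.
\]

Next, \eqref{eq:peel} with $x=\tp$, $\lambda=1$ and $R_0$ a single vertex gives $\sum_s\tp(s,T)/\psi(s,T)\le M$. For $G\in\GG^{D'}$ and a subtree $R$ of $T$, let $F(R)$ be the sum of $1/\psi(s,R)$ over the injections with $s(R)\subseteq G$. For a single vertex, $F(R)=M$. Let $R^+$ arise from $R$ by attaching a leaf at $u$. The terms of $F(R)$ with $s(u)=i$ have sum at most $2^kd_i$, by \eqref{eq:peel}. Each of them has at least $d_i-|d_i-d_i'|-k$ extensions to $R^+$, and each extension carries $1/d_i$ times its weight. Hence
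\[
F(R^+)\ge F(R)-\sum_i2^kd_i\,\frac{|d_i-d_i'|+k}{d_i}=F(R)-2^k(\delta+kn).
\]
Iterating, and averaging over $G=Y$, gives $\sum_sz_s\ge-k2^k(\delta+kn)$. Finally, sum over $T$.
\end{proof}

\subsection{A lower bound for the number of graphs}\label{subsec:pf-count}

Let $A$ be the vertex--edge incidence matrix of $K_n$, so that $Ay=\deg y$ and $(A^{\mathsf T}\theta)_e=\theta_e$. It has rank $n$, because $n\ge3$. A \emph{basic solution} $(B,y)$ consists of a set $B$ of $n$ pairs whose columns in $A$ are linearly independent, and a point $y\in\PP^D$ with $y_e\in\{0,1\}$ for all $e\notin B$. Given costs $\xi\in\R^N$, let $\theta$ be the unique vector with $\theta_e=\xi_e$ for all $e\in B$. Call $(B,y)$ \emph{optimal} if, for every $e\notin B$,
\begin{equation}\label{eq:opt}
\xi_e\le\theta_e\ \text{ when }y_e=1,\qquad \xi_e\ge\theta_e\ \text{ when }y_e=0.
\end{equation}
If $\PP^D\ne\emptyset$, then every $\xi$ has an optimal basic solution. Indeed, \eqref{eq:opt} is the condition under which the simplex method stops when minimizing $\xi\cdot y$ over $\PP^D$; see \cite[Chapter~8]{Chv83}.

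\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper bound follows from Lemma~\ref{lem:dual}. For the lower bound we estimate the number $Z$ of basic solutions from both sides.

\emph{There are many basic solutions.} Take independent costs with $\Pb(\xi_e\le t)=\ee^t/(1+\ee^t)$. Let $\mathcal E$ be the event that $1+\ee^{|\xi_e|}\le4N$ for all $e$. Each of these inequalities fails with probability $1/(2N)$, so $\Pb(\mathcal E)\ge\frac12$.

Fix $(B,y)$ and condition on $(\xi_e)_{e\in B}$. This determines $\theta$ and leaves the other costs independent. By \eqref{eq:lik} and Lemma~\ref{lem:dual}, the conditional probability of \eqref{eq:opt} is
\[
\prod_{e\notin B}\frac{\ee^{\theta_ey_e}}{1+\ee^{\theta_e}}
=\ee^{\Lambda(\theta)}\prod_{e\in B}\frac{1+\ee^{\xi_e}}{\ee^{\xi_ey_e}}
\le\ee^{-H_1(\tp)}\prod_{e\in B}\big(1+\ee^{|\xi_e|}\big).
\]
So the probability that $\mathcal E$ holds and $(B,y)$ is optimal is at most $(4N)^n\ee^{-H_1(\tp)}$. Some basic solution is always optimal, and therefore
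\begin{equation}\label{eq:many}
\tfrac12\le Z\,(4N)^n\,\ee^{-H_1(\tp)}.
\end{equation}

\emph{Each basic solution is close to a graph.} Given $(B,y)$, let $J\subseteq B$ be the graph formed by the pairs with $0<y_e<1$. Its columns are independent, so $J$ has no even cycle and has at most as many edges as non-isolated vertices. Since $D$ is integral, no vertex meets exactly one edge of $J$. Thus $J$ is a union of vertex-disjoint odd cycles. Consecutive values of $y$ on a cycle add up to $1$, so they all equal $\frac12$. The number of cycles is even, because $\sum_ey_e=M/2$ is an integer.

Group the cycles in twos, and for each group choose a pair $uv$ with one end on each cycle. If $y_{uv}=0$, change it to $1$, and put the values $0,1,0,\dots,1,0$ around both cycles, starting from $u$ and from $v$. If $y_{uv}=1$, do the same with $0$ and $1$ interchanged. No degree changes, so the result is a graph $G\in\GG^D$.

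The set $C$ of chosen pairs has at most $n/6$ elements. The triple $(G,B,C)$ determines $y$ outside $B$, and hence all of $y$, since the columns in $B$ are independent. There are at most $N^n$ choices for each of $B$ and $C$, so $Z\le N^{2n}|\GG^D|$. Together with \eqref{eq:many} and $2(4N^3)^n\le n^{6n}$, this proves the theorem.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:almost} and of Corollary~\ref{cor:meh}}\label{subsec:pf-main}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $p'=\tp^{D'}$, $M'=\sum_id'_i\le2M$ and $\delta=\|D-D'\|_1\le M$. Order the pairs, and let $\pi_e$ be the conditional probability of $Y_e=1$ given the earlier coordinates of $Y$. With independent variables $U_e$ uniform on $[0,1]$, generate successively
\[
Y_e=\one_{\{U_e\le\pi_e\}},\qquad X_e=\one_{\{U_e\le\tp_e\}}.
\]
This couples $Y$ with $X=\widetilde\cG(D)$, and
\begin{equation}\label{eq:split}
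\E|Y\setminus X|=\sum_e\E(\pi_e-\tp_e)_+\le\sum_e\E(\pi_e-p'_e)_++\sum_e(p'_e-\tp_e)_+ .
\end{equation}
By Lemmas~\ref{lem:dual} and~\ref{lem:stable}, the last sum is at most $4\sqrt{M'\delta\log n}$.

Let $\kl(\pi,p)$ be the relative entropy of the Bernoulli law with mean $\pi$ with respect to that with mean $p$. For $\pi>p$,
\[
\kl(\pi,p)=\int_p^\pi\frac{\pi-t}{t(1-t)}\,dt\ge\frac{(\pi-p)^2}{2\pi}.
\]
By the chain rule, $\sum_e\E\kl(\pi_e,p'_e)$ is the relative entropy of $Y$ with respect to $\widetilde\cG(D')$. This equals $H_1(p')-\log|\GG^{D'}|$ by Lemma~\ref{lem:dual}, and is at most $6n\log n$ by Theorem~\ref{thm:count}. Since $\sum_e\E\pi_e=M'/2$, the Cauchy--Schwarz inequality gives
\[
\sum_e\E(\pi_e-p'_e)_+\le\Big(2\sum_e\E\pi_e\Big)^{1/2}\Big(\sum_e\E\kl(\pi_e,p'_e)\Big)^{1/2}\le\sqrt{6M'n\log n}.
\]
Thus \eqref{eq:split} is at most $7\sqrt{M(n+\delta)\log n}$. Apply Lemma~\ref{lem:trees}, noting that $n+\delta\le\sqrt{2M(n+\delta)}$.
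\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
The uniform law on $\GG^D_a$ is a mixture of uniform laws on sets $\GG^{D'}$ with $|d_i'-d_i|\le d_i^a$. Each such $D'$ satisfies $D'\le2D$ and, by concavity,
\[
n+\|D-D'\|_1\le2\sum_id_i^a\le2n^{1-a}M^a .
\]
Since $L_Y$ is a convex function of the law of $Y$, Theorem~\ref{thm:exact} gives \eqref{eq:almost}. For \eqref{eq:best}, use
\[
(n/M)^{(1-a)/2}=(n/M)^{1/4}(M/n)^{a_1/2}\le(n/M)^{1/4}n^{a_1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:meh}]
The sequence $D$ is graphic by the Erd\H{o}s--Gallai theorem \cite{EG60}. Condition \eqref{eq:type} implies $\sqrt{n/M}<n^{-\nu}$. As $M<n^2$, this forces $\nu<\frac12$, so $a<1$. Now \eqref{eq:best} gives $L_{\mathbf a}\le c_kn^{a_1-\nu/2}$, and $a_1-\frac\nu2=a-\frac{\nu+1}2<-\frac\nu4$.
\end{proof}

\subsection{Dense, very sparse and bipartite graphs}\label{subsec:pf-other}

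We finish by recovering the other three theorems of \cite[Section~2]{Meh14}. Nothing above depends on this subsection.

\emph{Dense graphs.} If $M$ is of order $n^2$, Theorem~\ref{thm:exact} and \eqref{eq:best} give $L_{\mathbf g}=O(\sqrt{\log n/n})$ and $L_{\mathbf a}=O(n^{a-3/4})$. Together with Theorem~\ref{thm:count}, these are the assertions of \cite[Theorem~2.17]{Meh14}.

\emph{Very sparse graphs.} Parts (1) and (2) of \cite[Theorem~2.19]{Meh14} follow from \eqref{eq:best} and from the bound $L_{\mathbf g}\le c_k\sqrt{n\log n/M}\le c_k(n/M)^{1/4}n^{a_1}$, valid for large $n$. Part (3) assumes $d_{\max}=o(M^{1/4})$ and concerns the graph $Y$ with independent edges of probabilities $q_{ij}=d_id_j/(M+d_id_j)$. The vector $q$ has the form $p(\theta)$. Summing
\[
\frac{d_id_j}M\Big(1-\frac{d_{\max}^2}M\Big)\le q_{ij}\le\frac{d_id_j}M
\]
gives $\deg q\le D$ and $\|D-\deg q\|_1\le2d_{\max}^2$. Lemma~\ref{lem:stable}, used in both directions, yields $\|q-\tp\|_1\le12d_{\max}\sqrt{M\log n}$. In the product over the edges of a tree, replace $q$ by $\tp$ one edge at a time, and apply \eqref{eq:peel} with $x=\max\{q,\tp\}$, $\lambda=2$ and $R_0$ the edge being replaced. For large $n$ we obtain
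\[
L_Y\le c_k\frac{\|q-\tp\|_1}M\le c_k\,d_{\max}\sqrt{\frac{\log n}M}\le c_k(n/M)^{1/4},
\]
which implies part (3).

\emph{Bipartite graphs.} Allow only the pairs joining the two vertex classes, and take $D'=D$. The last sum in \eqref{eq:split} then vanishes, so Lemma~\ref{lem:stable} is not needed. In Section~\ref{subsec:pf-count} the matrix $A$ has rank $n-1$: delete one redundant row, set the corresponding $\theta_i$ to $0$, and let $|B|=n-1$. There are no odd cycles, so $y$ is itself a graph in every basic solution. The rest of the argument is unchanged, and gives the bound $c_k\sqrt{n\log n/M}$ of \cite[Theorem~2.21]{Meh14}.

\end{document}
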